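\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Magnetization tails and even-odd asymmetry of multipulse NMR echoes in an infinite diluted dipolar solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long magnetization tails and the even-odd echo asymmetry produced by $\pi$-pulse trains in $^{29}$Si and C$_{60}$ were attributed to stimulated echoes [M. B. Franzoni and P. R. Levstein, Phys. Rev. B \textbf{72}, 235410 (2005)] through a calculation for uncoupled spins. We derive both effects from the unitary dynamics of infinitely many randomly placed dipoles. Let $2\tau$ be the pulse spacing, $T_2$ the Hahn echo decay time and $\pi+\epsilon$ the flip angle. We prove three limit laws. i) For $\tau\ll T_2$ and fixed $0<|\epsilon|<\pi$, with the flip-flop terms retained, the Carr-Purcell-Meiboom-Gill signal keeps the plateau of uncoupled spins up to times $T_2(T_2/\tau)^{1-\delta}$, for any $\delta>0$. ii) For a strongly inhomogeneous line, small $\epsilon$ and any $\tau$, the tail initially grows linearly with the number of pulses, and even echoes exceed odd ones by the factor $\cosh(2\tau/T_2)$. iii) For such a line and $\tau/T_2\to\infty$ at fixed $\epsilon^2\tau/T_2$, every echo is obtained in closed form. The odd echoes vanish, and the even ones finally decay with the time constant $4T_2/\epsilon^2$. The asymmetry arises because a stimulated echo can refocus the dipolar coupling along with the resonance offsets, but only after an even number of pulses.
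\end{abstract}
\maketitle

Proposals for quantum information processing in solids rely on the long coherence times of diluted spins.\cite{Kane} These times are usually measured, and extended, with trains of $\pi$ pulses. In a solid the result is hard to interpret, because every pulse also rotates the neighbors that cause the decay. An ideal train leaves the dipolar coupling unchanged, yet real trains give signals that outlast the Hahn echo by orders of magnitude.

Dementyev \emph{et al.}\cite{Dementyev} found such tails in $^{29}$Si, together with an asymmetry between even and odd echoes at long pulse spacings. Franzoni and Levstein\cite{FL} observed both in C$_{60}$ and traced them to stimulated echoes, which add to the normal echo or subtract from it according to the pulse phases. They identified two conditions, an inhomogeneous rf field and ineffective flip-flops, and further experiments supported this picture.\cite{FL2} Their formulas, however, cover at most four refocusing pulses and omit the spin-spin coupling. They cannot say how high the tail is, how long it lasts, or why the asymmetry sets in when $2\tau$ reaches $T_2$.

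Later theories included the coupling through approximations or small systems. Li \emph{et al.}\cite{Li} and Ridge \emph{et al.}\cite{Ridge} combined average Hamiltonian theory with simulations of small clusters. Petersen \emph{et al.}\cite{Petersen} simulated one spin in the field of classical neighbors that flip at random at each pulse, a model close to the theory of instantaneous diffusion in electron spin resonance.\cite{Klauder,Salikhov} Hahn and Dobrovitski\cite{HD} simulated up to 24 spins and found both anomalies with a uniform flip-angle error. The prethermalization theorem of Ref.~\onlinecite{Machado} requires summable couplings, which excludes dipoles in three dimensions. We know of no controlled calculation of the tail in an infinite interacting sample. Here we give one in three regimes.

We consider the sequences of Ref.~\onlinecite{FL},
\begin{equation}
\left(\tfrac{\pi}{2}\right)_X-\left[\tau-(\beta)_\psi-\tau-echo\right]_n ,
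\end{equation}
with instantaneous pulses of angle $\beta=\pi+\epsilon$. The phase $\psi$ is $X$ in $CP1$ and $Y$ in $CPMG1$. It alternates between $\pm X$ in $CP2$ and between $\pm Y$ in $CPMG2$. In frequency units, the Hamiltonian is
\begin{equation}
H=\sum_i\delta\omega_iI_i^z+\sum_{i<j}a_{ij}\left[I_i^zI_j^z-\tfrac14\left(I_i^+I_j^-+I_i^-I_j^+\right)\right],
\label{H}
\end{equation}
with $a_{ij}=\gamma^2\hbar(1-3\cos^2\theta_{ij})/r_{ij}^3$. The $N$ spins $1/2$ occupy the points of a Poisson process of density $\varrho$ in a ball. The offsets $\delta\omega_i$ are independent, identically distributed and independent of the positions. Brackets $\langle\cdot\rangle$ denote the average over both.

We take $\varrho^{-1/3}$ as the unit of length and define
\begin{equation}
\frac1{T_2}=\frac{4\pi^2\gamma^2\hbar\varrho}{9\sqrt3},\qquad x=\frac{\tau}{T_2},\qquad \varphi_i=\delta\omega_i\tau .
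\end{equation}
Then $\tau a_{ij}/2=xJ_{ij}$, where $J_{ij}=J(\mathbf r_i-\mathbf r_j)$ and
\begin{equation}
J(\mathbf r)=\frac{9\sqrt3}{8\pi^2}\,\frac{1-3\cos^2\theta}{r^3},\qquad
\int\left[1-\cos(uJ)\right]d^3r=|u| .
\label{J}
\end{equation}
We use two standard properties of the Poisson process.\cite{Last} The mean of a product $\prod_jf(\mathbf r_j)$ is $\exp[-\int(1-f)]$. The mean of a sum over distinct points is an integral over their positions, with the other points still Poisson distributed. The first property and Eq.~(\ref{J}) give the familiar ideal Hahn echo $e^{-2\tau/T_2}$ of the Ising coupling.\cite{Klauder}

Let $(A,B)=2^{-N}\mathrm{tr}\,A^\dagger B$, with norm $\|\cdot\|$, let $M_\alpha=\sum_i\sigma_i^\alpha$, and let $U=e^{-iH\tau}e^{-i\beta M_y/2}e^{-iH\tau}$. At high temperature the $n$th echoes of $CPMG1$ and $CP1$ are
\begin{equation}
S_n^+=\frac{\langle(M_y,U^{-n}M_yU^n)\rangle}{\langle N\rangle},\qquad
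S_n^-=(-1)^n\frac{\langle(M_x,U^{-n}M_xU^n)\rangle}{\langle N\rangle},
\end{equation}
with signs chosen to make the ideal echoes positive. Since $H$ commutes with $M_z$, adding $\pi/2$ to every $\varphi_i$ amounts to turning the axis of the $k$th pulse by an angle $(2k-1)\pi/2$. This converts $CPMG1$ into $CP2$ and $CP1$ into $CPMG2$, so two signals suffice.

The first result holds for the full Hamiltonian~(\ref{H}), uniformly in the size of the sample.

i) \emph{Short spacing.} Fix $0<|\epsilon|<\pi$, a number $0<\delta<1$, and a bounded probability density for $\varphi_i$ modulo $2\pi$. Let $x\to0$. Let a bar denote the mean over any window of consecutive echoes that lies in $n\le x^{-2+\delta}$ and whose length diverges, however slowly. Then
\begin{equation}
\overline{S^+}\to\left\langle\frac{\sin^2(\beta/2)}{\sin^2(\beta/2)+\cos^2(\beta/2)\sin^2\varphi}\right\rangle,\qquad\overline{S^-}\to0 .
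\label{R1}
\end{equation}
The right-hand side is the known plateau of uncoupled spins,\cite{Hennig} equal to $\sin(\beta/2)$ for uniform $\varphi$. What we add is that it survives the dipolar coupling up to times $T_2(T_2/\tau)^{1-\delta}$.

The other two results concern the unlike-spin limit, in which the width of a continuous offset distribution is sent to infinity before the sample is made infinite. By the Riemann-Lebesgue lemma the flip-flop terms then average out, and the $\varphi_i$ become uniform modulo $2\pi$. Thus $S^+$ describes both $CPMG1$ and $CP2$, and $S^-$ both $CP1$ and $CPMG2$. All Ising couplings are kept.

ii) \emph{Arbitrary spacing.} Fix $x>0$ and $\kappa>0$. If $\epsilon\to0$ with $|\epsilon|^{-\kappa}\le n\ll|\epsilon|^{-1/2}$, then
\begin{equation}
S_n^\pm=\pm\frac{\epsilon^2n}{4}\left[1+O\!\left(n^{-1/5}+\epsilon^2n^4\right)\right]\times
\begin{cases}\coth2x,&n\text{ even},\\ 1/\sinh2x,&n\text{ odd}.\end{cases}
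\label{R2}
\end{equation}
In particular, the ratio of consecutive even and odd echoes tends to $\cosh(2\tau/T_2)$.

iii) \emph{Long spacing.} Fix $n\ge1$ and $\lambda=\epsilon^2\tau/2T_2>0$, and let $\epsilon\to0$. Then $S_n^\pm/\epsilon^2\to0$ for odd $n$, while for even $n$
\begin{equation}
\frac{S_n^\pm}{\epsilon^2}\to\pm\frac12\sum_{m=1,3,\dots,n-1}\exp\left[-\frac\lambda2\left(n^2+1-m^2\right)\right].
\label{R3}
\end{equation}

We now derive these statements. The letters $C$ and $c$ denote positive constants that may change from line to line and never depend on the sample size.

The proof of i) is a first-order canonical transformation from which the resonant spins are removed. It uses fractional moments to control small denominators, as in localization theory.\cite{AM} Without coupling, one cycle acts on spin $i$ as
\begin{equation}
\cos\tfrac\beta2\cos\varphi_i-i\left(\sin\tfrac\beta2\,\sigma_i^y+\cos\tfrac\beta2\sin\varphi_i\,\sigma_i^z\right).
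\end{equation}
This is a rotation about a unit vector $\mathbf e_i$ in the $yz$ plane, by an angle $\omega_i$ with $\cos(\omega_i/2)=\cos(\beta/2)\cos\varphi_i$. Put $Q_i=e_i^y\,\mathbf e_i\cdot\boldsymbol\sigma_i$. The mean of $(\sigma_i^y,Q_i)=(e_i^y)^2$ is the plateau in Eq.~(\ref{R1}), so the main task is to show that $\sum_iQ_i$ is nearly conserved.

Let $\Delta_{ij}$ be the least of $|e^{i(\omega_i+m\omega_j)}-1|$ for $m=0,\pm1$. The angle $\omega_i$ stays away from $0$ modulo $2\pi$, and its density has at worst inverse square root singularities. By Young's inequality, the densities of $\omega_i\pm\omega_j$ belong to every $L^p$ with $p<\infty$. H\"older's inequality then gives $\langle\Delta_{ij}^{-\alpha}\rangle<\infty$ for $0<\alpha<1$.

Measure the time $t$ in units of $\tau$, and let $V(t)=\sum_{i<j}V_{ij}(t)$ be the dipolar Hamiltonian in the interaction picture of the offsets and pulses. Each $V_{ij}$ is a combination of products $\sigma_i^a\sigma_j^b$ with coefficients $O(x|J_{ij}|)$. The operator $F_{ij}=[V_{ij},Q_i]$ is transverse to $\mathbf e_i$. It therefore splits into six components, each obeying $F(t+2)=\zeta F(t)$ with $|\zeta-1|\ge\Delta_{ij}$. Such a component is the derivative of $(\zeta-1)^{-1}\int_t^{t+2}F$. Summing, $F_{ij}=\dot G_{ij}$, where $G_{ij}$ is a combination of the same products with coefficients $O(x|J_{ij}|/\Delta_{ij})$.

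For numbers $\chi_i\in\{0,1\}$ to be chosen, set
\[
Q=\sum_i\chi_iQ_i,\qquad G=\sum_{r_{ij}\le1/x}\chi_iG_{ij},\qquad F_{\rm far}=\sum_{r_{ij}>1/x}\chi_iF_{ij},
\]
where the last two sums run over ordered pairs. The Heisenberg derivative of $Q-iG$ is $iF_{\rm far}+[V,G]$. Hence
\begin{equation}
\|U^{-n}QU^n-Q\|\le2\sup_t\|G\|+2n\sup_t\left(\|F_{\rm far}\|+\|[V,G]\|\right).
\label{dress}
\end{equation}
Distinct Pauli products are orthogonal. The commutator $[V,G]$ consists of three-spin products, with a bounded number of terms for each triple, and of one-spin terms, which we bound by the Cauchy-Schwarz inequality. With $B_i^2=\sum_j(xJ_{ij})^2$ and $n\le\bar n=x^{-2+\delta}$, this gives
\begin{equation}
\|G\|^2+n^2\|[V,G]\|^2\le C\sum_i\chi_iY_i,\qquad
Y_i=\sum_{j:\,r_{ij}\le1/x}\left(\frac{xJ_{ij}}{\Delta_{ij}}\right)^2\left[1+\bar n^2(B_i^2+B_j^2)\right].
\end{equation}
Also, $n^2\langle\sup_t\|F_{\rm far}\|^2\rangle\le C\bar n^2x^5\langle N\rangle=o(\langle N\rangle)$.

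Next we show that $Y_i\to0$ in probability. With probability tending to one, spin $i$ has no neighbor within the distance $x^{\delta/12}$, so that $|J_{ij}|\le Cx^{-\delta/4}$ for all $j$. Apart from the term $(xJ_{ij})^2$, each of $B_i^2/x^2$ and $B_j^2/x^2$ is bounded by a Poisson sum of $J^2$ over all space. That sum has a stable law of index $1/2$, and thus finite moments of order $\alpha/2<1/2$. By subadditivity of the power $\alpha/2$, the mean of $Y_i^{\alpha/2}$ on this event is at most
\begin{equation}
C\left(1+\bar nx^{1-\delta/4}\right)^\alpha\int_{r\le1/x}|xJ|^\alpha d^3r\le Cx^{3\alpha\delta/4-3(1-\alpha)},
\end{equation}
which tends to zero when $\alpha$ is close to one. Choose $\vartheta\to0$ so slowly that the probability of $Y_i>\vartheta$ still vanishes, and put $\chi_i=1$ exactly when $Y_i\le\vartheta$. Then both $Q-\sum_iQ_i$ and the left side of Eq.~(\ref{dress}) have mean square norm $o(\langle N\rangle)$, uniformly in $n\le\bar n$.

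It remains to treat $M_y-\sum_iQ_i$ and $M_x$. Each is a sum $M_\perp$ of one-spin operators transverse to the $\mathbf e_i$. Consider the mean of $(\pm1)^kU^{-k}M_\perp U^k$ over $1\le k\le L$, with $L$ fixed. We may drop the vanishing fraction of spins with $B_i^2>x$. For the rest, the commutator with $V$ has squared norm at most $CxN$, so the coupling has no effect as $x\to0$. Without coupling, the mean square norm per spin is at most $\langle|L^{-1}\sum_k(\pm e^{i\omega})^k|^2\rangle$, which vanishes as $L\to\infty$ because $\omega$ has a density. By unitarity the same bound holds for any block of $L$ echoes. Cutting the window into such blocks proves Eq.~(\ref{R1}).

For ii) and iii) we absorb the ideal $\pi$ rotations into the reference frame. Each pulse becomes the rotation $\exp(-i\epsilon M_y/2)$, the Ising coupling is unchanged, and the offsets change sign at every pulse. The intervals $k=0,\dots,n$ last $w_k\tau$, with $w_0=w_n=1$ and $w_k=2$ otherwise. Adding $\pi$ to $\varphi_j$ conjugates the propagator with $\sigma_j^z$, so correlations between different spins average to zero. The signal is thus the autocorrelation of one \emph{central} spin, which we place at the origin. The others form its \emph{bath}.

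A \emph{history} of a spin lists the ket and bra values $s_k,s_k'=\pm1$ of its $\sigma^z$ in each interval. Its coherence order is $p_k=(s_k-s'_k)/2$, and we call
\begin{equation}
q=\sum_kw_kp_k
\end{equation}
its \emph{charge}. At each pulse, a ket or bra value contributes the weight $\cos(\epsilon/2)$ if it is kept and $\pm\sin(\epsilon/2)$ if it flips. The average over $\varphi$ retains only histories with $\sum_k(-1)^kw_kp_k=0$. A pair of spins contributes the phase
\begin{equation}
\exp\Big[-\frac{i}{2}xJ_{ij}\sum_kw_k\left(s_{i,k}s_{j,k}-s'_{i,k}s'_{j,k}\right)\Big].
\label{pair}
\end{equation}
If spin $j$ is \emph{passive}, meaning that $s_{j,k}=s'_{j,k}=s$ throughout, this phase is $\exp(-isxq_iJ_{ij})$.

For a given central history, the bath contributes the amplitude
\begin{equation}
A=\langle(1,D_nKD_{n-1}\cdots KD_0\,1)\rangle .
\end{equation}
Here $K$ conjugates a bath operator with the pulse rotation, and $D_k$ multiplies each of its matrix elements by the phase acquired in interval $k$. Both maps are unitary, so $|A|\le1$.

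Start the central spin with $p_0=1$. Writing $\sigma^x$ and $\sigma^y$ in terms of $\sigma^\pm$ gives $S_n^\pm=S_n^{\rm N}\pm S_n^{\rm SE}$. The normal part $S_n^{\rm N}$ is the real part of the sum over histories with $p_n=1$. The stimulated part $S_n^{\rm SE}$ is minus the corresponding sum for $p_n=-1$. The number of flips is even, and for $n|\epsilon|\le1$ the histories with four or more have total absolute weight $O(\epsilon^4n^4)$.

The history without flips is the Hahn pathway, with charge $2n$ and amplitude $A_{\rm H}$. Two flips at the same pulse are removed by the offset average. For flips at pulses $k<l$, the coherence order is successively $1$, $0$ and $\pm1$. There are two such histories for each sign, each of weight $-\sin^2(\epsilon/2)\cos^{2n-2}(\epsilon/2)$. Their offset sum is $(-1)^{k-1}\pm(-1)^l$, and their charge is
\begin{equation}
q^\pm_{kl}=(2k-1)\pm(2n-2l+1).
\label{q}
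\end{equation}
Writing $A^\pm_{kl}$ for the mean of their two amplitudes, we obtain
\begin{align}
S_n^{\rm SE}&=\frac{\epsilon^2}2\sum_{k<l,\ l-k\ \rm odd}\mathrm{Re}\,A^-_{kl}+O(\epsilon^4n^4),\label{SE}\\
S_n^{\rm N}&=\cos^{2n}\frac\epsilon2\ \mathrm{Re}\,A_{\rm H}-\frac{\epsilon^2}2\sum_{k<l,\ l-k\ \rm even}\mathrm{Re}\,A^+_{kl}+O(\epsilon^4n^4).\label{NE}
\end{align}
These are the usual coherence pathways.\cite{Hennig} The many-body problem lies in the amplitudes $A$, for which we need three estimates.

The first estimate compares the bath with a frozen one. In the infinite sample, for any central history and $|\epsilon|\le1$,
\begin{equation}
\big|A-e^{-x|q|}\big|\le x\epsilon^2n^3 .
\label{frozen}
\end{equation}
To see this, write each $K$ as $1+(K-1)$ and group the terms by the first and last factors $K-1$. The term with no such factor is $e^{-x|q|}$, by Eq.~(\ref{J}). The others are
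\[
\sum_k(O'_k,(K-1)O_k)+\sum_{k<l}\big((K^\dagger-1)O'_l,\mathcal U_{kl}(K-1)O_k\big),
\]
with $\mathcal U_{kl}$ unitary. Each of $O_k$ and $O'_k$ has the form $O=\prod_j\exp(-ix\tilde qJ(\mathbf r_j)\sigma_j^z)$ with $|\tilde q|\le2n$. The compression of $K$ to diagonal operators is the positive contraction $K_0$ that multiplies each $\sigma_j^z$ by $\cos\epsilon$. Therefore
\[
\|(K-1)O\|^2=2(O,(1-K_0)O)\le\epsilon^2\sum_j\sin^2\!\big(x\tilde qJ(\mathbf r_j)\big),
\]
whose mean is at most $2nx\epsilon^2$. The same holds for $K^\dagger$. By the Cauchy-Schwarz inequality, the mean of each term is at most $nx\epsilon^2$ in the first sum and $2nx\epsilon^2$ in the second. This proves Eq.~(\ref{frozen}).

The other two estimates rest on a bound for the number of bath spins that carry coherence. Let $P_j$ project onto operators that are off-diagonal in spin $j$. Allow each $K$ to rotate only a subset of the spins. Allow each $D_k$ to multiply matrix elements by any numbers of modulus at most $\exp(\sum_jf_jP_j)$, where $0\le nf_j\le1$. Then the operator $O$ evolved from $1$ satisfies, at every stage and for all $\mu_j\ge0$,
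\begin{equation}
\Big(O,\prod_j(1+\mu_jP_j)\,O\Big)\le\exp\Big[C\epsilon^2n^2\sum_j(\mu_j+nf_j)\Big].
\label{weight}
\end{equation}
Indeed, a pulse mixes the $z$ component of a spin into its $x$ component with amplitude $\sin\epsilon$. Hence $K^\dagger P_jK\le(1+1/n)P_j+2n\epsilon^2$, and
\[
K^\dagger(1+\mu P_j)K\le(1+2n\epsilon^2\mu)\left[1+(1+1/n)\mu P_j\right].
\]
These inequalities between positive operators can be tensored over the spins. Carrying the weight backward through an interval replaces $1+\mu_j$ by $e^{2f_j}(1+\mu_j)$. Throughout the train, the running coefficient therefore stays below $C(\mu_j+nf_j)$. The weight acts trivially on the initial operator $1$, and the $n$ prefactors give Eq.~(\ref{weight}).

The second estimate says that the bath becomes classical in the limit iii):
\begin{equation}
A\to\begin{cases}\exp\left(-\lambda\sum_{m=1}^n|g_m|\right),&q=0,\\0,&q\ne0,\end{cases}
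\qquad g_m=\sum_{k<m}w_kp_k .
\label{classical}
\end{equation}
For this step we rescale lengths so that the coupling is $J$ and the density is $x$. Constants may depend on $n$ and on an upper bound for $\epsilon^2x$.

We first remove distant pulse errors. Take $R_0=1$ and radii $R_k\ge2R_{k-1}$. Let $A^R$ be the amplitude when the $k$th rotation acts only on spins within $R_k$, and let $O_k$ be the operator just before that rotation. By unitarity, $|A-A^R|\le\sum_k\langle\|(K_{\rm out}-1)O_k\|\rangle$, where $K_{\rm out}$ rotates the spins beyond $R_k$. Since $O_k$ is diagonal in those spins, its commutators with their $I_j^y$ are mutually orthogonal. Thus
\[
\|(K_{\rm out}-1)O_k\|^2\le\frac{\epsilon^2}4\sum_{r_j>R_k}\|O_k^{j+}-O_k^{j-}\|^2,
\]
where $O_k^{j\pm}$ is the restriction of $O_k$ to $\sigma_j^z=\pm1$.

The two restrictions differ only through the phases that spin $j$ imparts to the central spin and to the off-diagonal spins, which lie within $R_{k-1}$. In each interval these phases are at most $Cr_j^{-3}(1+\sum_iP_i)$. Telescope over the intervals, and use Eq.~(\ref{weight}) with $f=0$ and with $\mu_i=1$ on the $N_{\rm in}$ spins within $R_{k-1}$. This gives $\|O_k^{j+}-O_k^{j-}\|^2\le Cr_j^{-6}e^{C\epsilon^2N_{\rm in}}$. The inner and outer spins are independent, so
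\begin{equation}
|A-A^R|\le C\sum_{k=1}^nR_k^{-3/2}\exp\left(CR_{k-1}^3\right).
\label{local}
\end{equation}
Choosing $R_1,R_2,\dots$ successively large makes this arbitrarily small, uniformly in $\epsilon$ and in the sample.

Now expand $A^R$ in the histories of the bath spins, which have $p_0=p_n=0$. Let $W(h)$ be the weight of a history $h$, including the offset average and a factor $1/2$ from the trace. The two passive histories at $\mathbf r$ have total weight $W_0(\mathbf r)=\cos^{2n(\mathbf r)}(\epsilon/2)$, where $n(\mathbf r)$ counts the rotations acting there. Averaging over the passive spins gives
\begin{align}
A^R={}&\sum_{m\ge0}\frac{x^m}{m!}\int d^3r_1\cdots d^3r_m\sum_{h_1,\dots,h_m}e^{i\Phi}\prod_{i=1}^mW(h_i)\nonumber\\
&\times\exp\Big\{-x\int\Big[1-W_0(\mathbf r)\cos\sum_{i=0}^mq_iJ(\mathbf r-\mathbf r_i)\Big]d^3r\Big\}.
\label{gas}
\end{align}
The $h_i$ are nonpassive, $i=0$ labels the central spin, and $e^{i\Phi}$ collects the phases~(\ref{pair}) among these $m+1$ spins. Nonpassive spins lie within $R_n$ and have at least two flips, so the series is dominated by that of $\exp(CR_n^3)$. The integrand in the exponent decays as $r^{-6}$. Together with Eq.~(\ref{local}), this shows that $A$ converges as the boundary recedes from the central spin. The infinite-sample signal therefore exists.

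We may now let $\epsilon\to0$ in Eq.~(\ref{gas}) term by term. Histories with four or more flips drop out because $x\epsilon^4\to0$. If any $q_i$ is nonzero and the points are distinct, the cosine differs from one on a set of positive volume, and the exponential vanishes as $x\to\infty$. This settles the case $q\neq0$. A bath history with flips at two different pulses $k<l$ has charge $\pm2(l-k)$, so it drops out too.

Only histories in which ket and bra flip together survive. They have no mutual phases. One that starts from $s$ and flips at pulse $m$ has $xW\to\lambda/4$, and for $q=0$ its phase with the central spin is $\exp(-2isg_mJ)$. Moreover, $x\int(1-W_0)$ tends to $\lambda/2$ times the sum of the volumes of the $n$ balls. Summing the series,
\[
A^R\to\exp\Big\{-\frac\lambda2\sum_{m=1}^n\int_{r<R_m}\left[1-\cos(2g_mJ)\right]d^3r\Big\}.
\]
Equations~(\ref{J}) and~(\ref{local}) now yield Eq.~(\ref{classical}).

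The third estimate concerns the Hahn pathway. It has no prefactor $\epsilon^2$ in Eq.~(\ref{NE}), so the previous bounds cannot exclude that it hides the tail. Return to unit density and put $y=nx$ and $\eta=n|\epsilon|$. If $y\ge1$ and $\eta^2y^{3/8}\le1$, then for every $b>0$
\begin{equation}
|A_{\rm H}|\le C_b\,y^{-b}+C\eta^2y^{-6/5}+C\eta^4y^{3/4}.
\label{hahn}
\end{equation}
The idea is to average over the position of one nearby passive spin. Its phase with the central spin varies much faster than its effect on the distant bath.

We may assume that $y$ is large. Expand in histories only the spins within the radius $y^{1/8}$, and keep the outer spins as operators. The nonpassive histories of one spin have total absolute weight at most $\cosh\eta-1\le\eta^2$. Terms with two or more nonpassive spins therefore contribute at most $C\eta^4y^{3/4}$. Terms with a single one, at a point $\mathbf d$ with $d<y^{-2/5}$, contribute at most $C\eta^2y^{-6/5}$. The remaining terms have bounded total weight, and it suffices to bound each by $C_by^{-b}$.

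In such a term the passive spins form, up to a normalization factor not exceeding one, a Poisson process of density $\cos^{2n}(\epsilon/2)\ge1/2$. A passive spin of sign $s$ at $\mathbf u$ has the phase $\exp[-2isy\,g(\mathbf u)]$ with the other inner spins, where
\[
g(\mathbf u)=J(\mathbf u)+\nu J(\mathbf u-\mathbf d),\qquad|\nu|\le1 .
\]
Here $2n\nu$ is the charge of the nonpassive bath spin. If there is none, take $\nu=0$ and $d=1$.

Put $\ell=y^{1/100}$. We claim that there is a cube of side $c\ell$ inside $u\le\ell$, at distance at least $c\ell$ from $\mathbf 0$ and $\mathbf d$, on which
\begin{equation}
|\partial g|\ge c\,\ell^{-4}\min(1,d/\ell).
\label{cube}
\end{equation}
Here $\partial$ is the derivative along one edge, and $c$ is independent of $\nu$ and $\mathbf d$. By homogeneity it suffices to treat $\ell=1$. Suppose that the claim fails along a sequence of $(\nu,\mathbf d)$ with $c\to0$, and divide $g$ by $|1+\nu|+\min(1,d)$. A subsequence converges smoothly away from at most two points. The limit is a nonzero multiple of $J(\mathbf u)+\nu J(\mathbf u-\mathbf d)$ with $\mathbf d\ne\mathbf 0$, or a nonzero combination of $J$ and its first derivatives. It is real analytic and nonconstant, so its gradient is nonzero at some regular point with $1/2<u<1$. A small cube around that point contradicts the supposition.

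Let $z\in[-1,1]$ be the coordinate along the chosen edge, and let $L$ be a large integer. Split off from the passive spins an independent Poisson process of density $\frac12(1-z^2)^L$ on the cube. It is empty with probability at most $\exp(-c_L\ell^3)$. Otherwise, select one of its points. The position $\mathbf u$ of this point has density proportional to $(1-z^2)^L$, independently of all the other spins. The amplitude depends on $\mathbf u$ as $e^{-2isyg(\mathbf u)}a(\mathbf u)$, where $a$ is the amplitude of the outer spins.

Continue $\mathbf u$ along the edge direction into the complex strip of half-width $h=c_1y^{-1/2}$. In each interval, the matrix elements of the outer operator are then multiplied by numbers of modulus at most $\exp(\sum_jf_jP_j)$, with $f_j=Chx\,r_j^{-4}$. As $r_j\ge y^{1/8}$, a small $c_1$ ensures $nf_j\le1$. By Eq.~(\ref{weight}), the holomorphic function $a$ is bounded throughout the strip by $\exp(C\eta^2n\sum_jf_j)$. The mean of this bound is at most $\exp(C\eta^2y^{3/8})\le C$.

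On the other hand, Eq.~(\ref{cube}) and $d\ge y^{-2/5}$ give $yh|\partial g|\ge cy^{1/20}$. At imaginary displacement $v$, we have $\mathrm{Im}\,g=v\,\partial g+O(|v|^3)$, and $yh^3\le1$. Shift the $z$ integration to the side of the strip on which the exponential decreases. The shifted segment contributes $O(\exp(-cy^{1/20}))$. On the two connecting segments the exponential is bounded and $(1-z^2)^L=O(h^L)$. Since $L$ is arbitrary, Eq.~(\ref{hahn}) follows.

We can now assemble the results. For ii), insert Eq.~(\ref{frozen}) into Eq.~(\ref{SE}). The charge is $q^-_{kl}=2m$ with $m=k+l-n-1$. Since $l-k$ is odd, $m$ has the parity of $n$, and each such $m$ with $|m|<n$ arises from $(n-|m|)/2$ pairs. Hence
\begin{equation}
S_n^{\rm SE}=\frac{\epsilon^2}4\sum_{|m|<n,\ m\equiv n\ ({\rm mod}\ 2)}(n-|m|)\,e^{-2x|m|}+O(\epsilon^4n^5).
\end{equation}
The sum equals $n\coth2x+O(1)$ for even $n$ and $n/\sinh2x+O(1)$ for odd $n$. The two-flip terms of Eq.~(\ref{NE}) are $O(\epsilon^2+\epsilon^4n^5)$, because $\sum_{k<l}\exp(-xq^+_{kl})$ is bounded. Taking $b\geq2/\kappa$ in Eq.~(\ref{hahn}) gives $A_{\rm H}=O(\epsilon^2n^{4/5}+\epsilon^4n^5)$. This proves Eq.~(\ref{R2}).

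For iii), $y$ is of order $\epsilon^{-2}$, so Eq.~(\ref{hahn}) gives $A_{\rm H}=o(\epsilon^2)$. All $q^+_{kl}$ are positive, so Eq.~(\ref{classical}) gives $S_n^{\rm N}=o(\epsilon^2)$. In Eq.~(\ref{SE}) only the neutral pathways $l=n+1-k$ survive, and they have odd $l-k$ exactly when $n$ is even. For these pathways $g_m=\min(2m-1,\,2k-1,\,2n-2m+1)$, so
\[
\sum_{m=1}^ng_m=2k^2+(n-2k)(2k-1)=\tfrac12\left[n^2+1-(n+1-2k)^2\right].
\]
Summing over $1\le k\le n/2$ proves Eq.~(\ref{R3}).

The derivation shows where the even-odd asymmetry comes from. While a spin stores its magnetization along $z$, the pulses keep inverting its neighbors. In a stimulated echo, the dipolar phase gained before storage can therefore be undone after it. This requires equal transverse periods, while refocusing the offsets requires odd $l-k$. The two requirements are compatible only for even $n$. An odd echo always retains at least a time $2\tau$ of dipolar dephasing, so the asymmetry becomes large when $2\tau$ reaches $T_2$. With the value $T_2=15$ ms of Ref.~\onlinecite{FL}, the ratio $\cosh(2\tau/T_2)$ is $1.01$ at $\tau=1$ ms and $1.6$ at $\tau=8$ ms. Equation~(\ref{R3}) also gives a second echo larger than the first, as seen there at $\tau=25$ ms. These comparisons are only qualitative, since that sample is a lattice and its pulse errors are not small.

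The limiting curve~(\ref{R3}) is not monotonic when $\lambda$ is small. For $\lambda\to0$ at fixed $n\sqrt\lambda$ it becomes a Riemann sum, and the even echoes follow
\begin{equation}
S_n^+\simeq\frac{|\epsilon|}{2\sqrt x}\,\mathcal D\!\left(\frac{n|\epsilon|\sqrt x}2\right),\qquad\mathcal D(u)=e^{-u^2}\int_0^ue^{v^2}dv .
\end{equation}
The tail rises to about $0.27|\epsilon|\sqrt{T_2/\tau}$, a height linear in the pulse error. For $n\to\infty$ at fixed $\lambda$ the last term of Eq.~(\ref{R3}) dominates, and the curve decays as $\frac12\epsilon^2\exp(-\epsilon^2t/4T_2)$, with $t=2n\tau$. The pulse errors of a spin thus create its tail, and those of its neighbors end it, with no flip-flops or spin-lattice relaxation involved. Equation~(\ref{classical}) also derives, in this limit, the independent classical flips assumed in Ref.~\onlinecite{Petersen}.

For qubit characterization, these results confirm the warning of Ref.~\onlinecite{FL} that a long tail does not imply a long coherence time. In regime iii) the measured decay constant is set by the pulse calibration. The rf field need not be inhomogeneous, in agreement with the simulations of Ref.~\onlinecite{HD}. If it varies over macroscopic distances, our formulas are to be averaged over $\epsilon$. Equations~(\ref{R2}) and~(\ref{R3}) also offer a direct test: in their regimes, $CP1$ and $CPMG2$ should show the same tail as $CPMG1$ and $CP2$, with the opposite sign.

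Several questions remain open. The ranges of $n$ in i) and ii) are not claimed to be optimal, and the convergence in iii) is proved for each fixed $n$. Results ii) and iii) assume that the offsets suppress the flip-flops completely. Finally, result i) gives a finite time of protection and does not establish the localization suggested in Ref.~\onlinecite{FL}. Since dipolar resonances proliferate at large distances,\cite{Anderson} the plateau is expected to decay eventually, and the law of that decay is still to be found.

\begin{thebibliography}{99}
\bibitem{Kane} B. E. Kane, Nature \textbf{393}, 133 (1998).
\bibitem{Dementyev} A. E. Dementyev, D. Li, K. MacLean, and S. E. Barrett, Phys. Rev. B \textbf{68}, 153302 (2003).
\bibitem{FL} M. B. Franzoni and P. R. Levstein, Phys. Rev. B \textbf{72}, 235410 (2005); arXiv:cond-mat/0508325.
\bibitem{FL2} M. B. Franzoni, P. R. Levstein, J. Raya, and J. Hirschinger, arXiv:0802.3358; M. B. Franzoni, R. H. Acosta, H. M. Pastawski, and P. R. Levstein, arXiv:1009.0042.
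\bibitem{Li} D. Li \emph{et al.}, Phys. Rev. Lett. \textbf{98}, 190401 (2007); Phys. Rev. B \textbf{77}, 214306 (2008).
\bibitem{Ridge} C. D. Ridge, L. F. O'Donnell, and J. D. Walls, Phys. Rev. B \textbf{89}, 024404 (2014); arXiv:1312.0996.
\bibitem{Petersen} E. S. Petersen \emph{et al.}, arXiv:1807.04908.
\bibitem{Klauder} J. R. Klauder and P. W. Anderson, Phys. Rev. \textbf{125}, 912 (1962).
\bibitem{Salikhov} K. M. Salikhov, S. A. Dzuba, and A. M. Raitsimring, J. Magn. Reson. \textbf{42}, 255 (1981); V. V. Kurshev and A. M. Raitsimring, \emph{ibid.} \textbf{88}, 126 (1990).
\bibitem{HD} W. Hahn and V. V. Dobrovitski, arXiv:1911.06272.
\bibitem{Machado} F. Machado, D. V. Else, G. D. Kahanamoku-Meyer, C. Nayak, and N. Y. Yao, Phys. Rev. X \textbf{10}, 011043 (2020).
\bibitem{Last} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, Cambridge, 2017).
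\bibitem{Hennig} J. Hennig, J. Magn. Reson. \textbf{78}, 397 (1988); Concepts Magn. Reson. \textbf{3}, 125 (1991); M. D. H\"urlimann and D. D. Griffin, J. Magn. Reson. \textbf{143}, 120 (2000).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958); L. S. Levitov, Phys. Rev. Lett. \textbf{64}, 547 (1990).
\end{thebibliography}
\end{document}
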